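\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\spin}{\mathsf{spin}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\co}{\colon\,}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title[Psc on pseudomanifolds with arbitrary links]{Positive scalar curvature on simply connected\\ spin pseudomanifolds with arbitrary links}
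\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_\Sigma$ be a spin pseudomanifold of depth one whose link bundle has fiber $L$ and compact simply connected structure group $G$. Botvinnik, Piazza and Rosenberg found two $\alpha$-invariants that obstruct well-adapted wedge metrics of positive scalar curvature. For simply connected strata of high dimension and homogeneous $L$, they showed that there is no further obstruction if $L$ bounds equivariantly with positive scalar curvature, or if the link bundle is null-bordant. We treat all links and all link bundles. If the two invariants vanish, then the connected sum of $k$ copies of $M_\Sigma$ along their singular strata has a well-adapted metric of positive scalar curvature. Here $k$ depends only on the link, the group and the dimension, and it is a power of $2$ unless $G$ has a factor of type $F_4$, $E_6$, $E_7$ or $E_8$. For Baas--Sullivan singularities we prove that $k=1$ works for every link.
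\end{abstract}
\keywords{positive scalar curvature, pseudomanifold, bordism, circle action, projective bundle}
\subjclass[2020]{Primary 53C21; Secondary 55N22, 57R85, 58J22}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the existence of metrics of positive scalar curvature (psc) on manifolds with fibered singularities, a problem developed in \cite{Bot,BR,BPR1,BPR2}. Our aim is to remove the special hypotheses on the link and on the link bundle from the Existence Theorem of Botvinnik, Piazza and Rosenberg \cite{BPR1}. We do this in general up to a finite multiple, and with no multiple when the link bundle is trivial.

We work in the following setting. The \emph{link} $L$ is a closed connected spin manifold of dimension $\ell\ge2$, with a metric $g_L$ of constant scalar curvature $\ell(\ell-1)$. A compact simply connected Lie group $G$ acts on $L$ by isometries. In contrast with \cite{BPR1}, the action need not be transitive. A \emph{spin pseudomanifold with $(L,G)$-fibered singularities} is a space $M_\Sigma=M\cup_{\p M}N$ of the following kind. The resolution $M$ is a compact spin $n$-manifold. Its boundary is, as a spin manifold, the bundle $P\times_GL$ associated to a principal $G$-bundle $P$ over a closed spin manifold $\beta M$. The space $N$ is the associated bundle of cones.

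A metric on the regular part of $M_\Sigma$ is \emph{well-adapted} if it is a product near $\p M$ and is given on $N$ by a metric on $\beta M$, a connection on $P$, and the fiber metric $dr^2+f(r)^2g_L$. Here $f$ is concave, $f(r)=r$ near the vertex, and $f$ is constant near $\p M$; see \cite[Definition 3.3]{BPR1}. Shrinking the fibers makes $\p M$ a psc-manifold. The Dirac operator on $M$ with a cylindrical end attached then has an index $\alpha_\cyl(M)\in KO_n$. This index and $\alpha(\beta M)\in KO_{n-\ell-1}$ both vanish if $M_\Sigma$ has a well-adapted psc-metric.

The converse is proved in \cite[Theorem 1.2]{BPR1} when $L$ is homogeneous, $M$, $\beta M$ and $L$ are simply connected, $n\ge\ell+6$, and one of the following holds:
\begin{enumerate}
\item[(i)] $(L,g_L)$ bounds a spin $G$-manifold with an invariant psc-metric that is a product near the boundary;
\item[(ii)] $[\beta M\to BG]=0$ in $\Omega^\spin_{n-\ell-1}(BG)$.
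\end{enumerate}
The sequel \cite{BPR2} allows fundamental groups, but it assumes either (i) or that the bundle is trivial with fiber an even quaternionic projective space. We know of no later result that dispenses with such hypotheses.

Condition (i) fails whenever $L$ is not a spin boundary. To see how special (ii) is, let
\[
\cK\subset\Omega^\spin_{n-\ell-1}(BG)
\]
be the subgroup of classes $[B\to BG]$ such that $\alpha(B)=0$ and the associated $L$-bundle is a spin boundary. If $\alpha(\beta M)=0$, then $[\beta M\to BG]\in\cK$. Condition (ii) covers only the zero element of $\cK$, while the rank of $\cK$ is unbounded as $n$ varies (Remark \ref{rem:rank}).

Write $\#_kM_\Sigma$ for the connected sum of $k$ copies of $M_\Sigma$, formed at points of the singular strata. Its singular stratum is $\#_k\beta M$. Now we can state the main result.

\begin{theorem}[Existence Theorem]
\label{thm:main}
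Let $(L,g_L,G)$ be as above and let $n\ge\ell+6$. There is an integer $k\ge1$, depending only on these data, with the following property. Let $M_\Sigma$ be an $n$-dimensional spin pseudomanifold with $(L,G)$-fibered singularities. Assume that $M$ and $\beta M$ are simply connected and that $\alpha_\cyl(M)$ and $\alpha(\beta M)$ vanish. Then:
\begin{enumerate}
\item[{\rm(a)}] $\#_kM_\Sigma$ admits a well-adapted psc-metric;
\item[{\rm(b)}] $M_\Sigma$ itself admits one if $[\beta M\to BG]$ lies in the finite-index subgroup $k\cK$ of $\cK$.
\end{enumerate}
The integer $k$ is a power of $2$ if $G$ has no simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$. In general its prime factors lie in $\{2,3,5\}$, and $5$ can occur only if $G$ has a factor $E_8$.
\end{theorem}

\begin{corollary}
\label{cor:rational}
Let $M$ and $\beta M$ be simply connected and let $n\ge\ell+6$. Then $\#_jM_\Sigma$ admits a well-adapted psc-metric for some $j\ge1$ if and only if $\alpha_\cyl(M)$ and $\alpha(\beta M)$ have finite order.
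\end{corollary}

The second result needs no connected sums, and it contains the Existence Theorem of \cite{BPR1}.

\begin{theorem}[Integral Existence Theorem]
\label{thm:integral}
Let $M$ and $\beta M$ be simply connected and let $n\ge\ell+6$. Assume either {\rm(i)} or
\begin{enumerate}
\item[{\rm(ii$'$)}] $[\beta M\to BG]=y\cdot x$ for some $x\in\Omega_*^\spin(BG)$ and some $y\in\Omega_*^\spin$ with $\alpha(y)=0$.
\end{enumerate}
Then $M_\Sigma$ admits a well-adapted psc-metric if and only if $\alpha_\cyl(M)$ and $\alpha(\beta M)$ both vanish. In particular, this equivalence holds for every link $L$ when $\p M=\beta M\times L$ is the trivial bundle.
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item Theorem \ref{thm:main} applies with $k$ a power of $2$ to all bundles of quaternionic projective spaces and of spin Grassmannians with their classical structure groups.
\item Trivial bundles are the Baas--Sullivan singularities. The case $L=\bH\bP^{2j}$ is \cite[Theorem 6.7]{BPR1}, and the case $L=\bH\bP^{2j+1}$ is left open there.
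\item We do not prove that $k=1$ always works; see Section \ref{sec:open}.
\end{enumerate}
\end{remark}

The difficulty in Theorem \ref{thm:main} is that $\p M$ bounds for a reason that may have nothing to do with its fibration. We must nevertheless find a psc null-bordism of its fibered metric. Stolz's theorem \cite{St1} says which bordism classes contain psc-manifolds, but it does not compare two psc-metrics in the same class. The following result makes the comparison for fiber bundles.

\begin{theorem}[Bordism Theorem]
\label{thm:bordism}
Let a compact connected Lie group $G$ act on a closed connected spin manifold $L$, preserving a psc-metric and lifting to the spin structure. Let $p$ be an odd prime such that $H_*(G;\bZ)$ has no $p$-torsion. Let $E=P\times_GL$ be a bundle over a closed spin manifold $B$ with $\widehat A(B)=0$, and give $E$ a psc connection metric. If $E$ is a spin boundary, then for some $j$ prime to $p$ the disjoint union of $j$ copies of $E$ bounds a spin psc-manifold.
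\end{theorem}

The proof reduces to bundles of odd complex projective spaces. We then construct psc-bordisms between such bundles, and use Lazard's lemma on symmetric $2$-cocycles \cite{La} to show that these account for all bordism relations at odd primes.

Several ingredients come from earlier work. The passage to circle quotients is due to B\'erard-Bergery \cite{BB}. The link between semifree circle actions on spin manifolds and odd projective bundles goes back to Ochanine \cite{Oc}. The generators of circle-equivariant spin bordism are due to Wiemeler \cite{Wi}, who also proved existence theorems for invariant psc-metrics up to $2^j$-fold connected sums. Polynomial generators carrying psc-metrics, and their products, are used away from $2$ by F\"uhring \cite{Fu}.

Sections \ref{sec:psc} and \ref{sec:circle} contain the geometric preliminaries. Projective bundles are treated in Section \ref{sec:proj}, and Theorem \ref{thm:bordism} is proved in Section \ref{sec:general}. The existence theorems are proved in Section \ref{sec:existence}.

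\section{Connection metrics and psc-bordism}
\label{sec:psc}

\subsection{Psc-bordism}
Let $\Pos_*$ be the bordism group of closed spin manifolds with psc-metrics. Bordisms carry psc-metrics that are products near the boundary. A path of psc-metrics $g_t$, traversed slowly, gives a psc-metric $dt^2+g_t$ on a cylinder. So isotopic metrics define the same class. The metric on the cylinder is invariant under any group that preserves every $g_t$.

We write $\bar z\in\Omega_*^\spin$ for the class underlying $z\in\Pos_*$. The rule $[Y]\cdot[Z,g]=[Y\times Z,\,g_Y+\varepsilon^2g]$, with $\varepsilon$ small, makes $\Pos_*$ a module over $\Omega_*^\spin$. If both factors have psc, then the product metric has psc at all scales. Hence
\begin{equation}
\label{eq:swap}
\bar z\cdot w=(-1)^{|z||w|}\,\bar w\cdot z\qquad(z,w\in\Pos_*).
\end{equation}

\subsection{Connection metrics}
Let a compact Lie group $H$ act isometrically on a closed psc-manifold $(X,g_X)$, and let $P\to B$ be a principal $H$-bundle over a compact manifold. A metric on $B$, a connection on $P$ and a number $s>0$ determine a \emph{connection metric} on $P\times_HX$, with totally geodesic fibers $(X,s^2g_X)$. By O'Neill's formula \cite[9.70]{Be}, its scalar curvature is
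\begin{equation}
\label{eq:oneill}
\kappa_B+s^{-2}\kappa_X-s^2|A|^2,
\end{equation}
where $A$ is the O'Neill tensor for $s=1$.

The expression \eqref{eq:oneill} increases as $s$ decreases. It is positive for small $s$, uniformly over compact families of base metrics and connections. So any two psc connection metrics with the same $g_X$ are isotopic: first decrease $s$, then interpolate the other data linearly. If $B$ is closed and the total space is spin, we obtain a well-defined class $[P\times_HX]\in\Pos_*$. The construction also applies to bordisms of the base. Thus, if $X$ is spin and the action lifts to the spin structure, we have an $\Omega_*^\spin$-linear map
\[
\phi_X\co\Omega_*^\spin(BH)\longrightarrow\Pos_{*+\dim X}.
\]

\begin{lemma}
\label{lem:iterate}
Suppose that $X=P'\times_{H'}X'$ is a bundle over $B'$ with psc fiber $X'$, and that $g_X$ is a psc connection metric. Suppose that $H$ acts on $P'$ by automorphisms preserving the connection and the metric on $B'$. Then $P\times_HX$ has the same class in $\Pos_*$ whether it is viewed as an $X$-bundle over $B$ or as an $X'$-bundle over $P\times_HB'$.
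\end{lemma}

\begin{proof}
The two horizontal distributions add up to a connection on the principal $H'$-bundle $P\times_HP'\to P\times_HB'$. So a connection metric for the first fibration is also one for the second.
\end{proof}

\subsection{A criterion for existence}
We return to the setting of Section \ref{sec:intro}. Since $G$ is simply connected, its action lifts to the spin structure of $L$, so $\phi_L$ is defined. The index $\alpha_\cyl(M)$ can be computed with any psc connection metric on $\p M$, since all of these are isotopic. The next statement isolates what the surgery method gives; compare \cite[\S\S3--4]{BPR1}.

\begin{proposition}
\label{prop:criterion}
Let $M$ and $\beta M$ be simply connected and let $n\ge\ell+6$. Then $M_\Sigma$ admits a well-adapted psc-metric if and only if
\[
\alpha(\beta M)=0,\qquad\alpha_\cyl(M)=0,\qquad\phi_L[\beta M\to BG]=0.
\]
\end{proposition}

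\begin{proof}
The scalar curvature of a well-adapted metric on $N$ is
\begin{equation}
\label{eq:cone}
\kappa_{\beta M}+\ell(\ell-1)\frac{1-(f')^2}{f^2}-2\ell\frac{f''}{f}-f^2|A|^2 .
\end{equation}
The two middle terms are nonnegative, and they vanish near the vertex.

Suppose a well-adapted psc-metric exists. Then $\kappa_{\beta M}>0$ by \eqref{eq:cone}, and $M$ is a psc null-bordism of a psc connection metric on $\p M$. Hence all three classes vanish.

Conversely, suppose they vanish. By Stolz's theorem \cite{St1}, $\beta M$ has a psc-metric. Taking $f$ small makes \eqref{eq:cone} positive. Let $h$ be the resulting psc connection metric on $\p M$. It remains to extend $h$ over $M$.

By hypothesis $(\p M,h)$ bounds a spin psc-manifold $W$. The gluing formula for the index \cite{Bu} gives $\alpha(M\cup-W)=\alpha_\cyl(M)=0$. By \cite{St1}, $M\cup-W$ is spin bordant to a psc-manifold $Z$. Thus there is a spin bordism $V$, relative to the boundary, from $W\sqcup Z$ to $M$. Surgery in its interior makes $V$ $2$-connected. As $M$ is simply connected, the pair $(V,M)$ is then $2$-connected. So $M$ is obtained from $W\sqcup Z$ by interior surgeries of codimension at least $3$. The surgery theorem \cite{GL} gives a psc-metric on $M$ that equals $dt^2+h$ near the boundary.
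\end{proof}

\section{Circle quotients}
\label{sec:circle}

A circle action on a spin manifold is \emph{even} if it lifts to the spin structure. On a connected manifold it is called \emph{odd} otherwise. The quotient of a free even action inherits a spin structure. We orient it so that the orbit direction, followed by the quotient, gives the original orientation.

Suppose the action on $Y$ is semifree, and let $F$ be a fixed component. The action makes the normal bundle $\nu_F$ into a complex bundle, and we orient $F$ by $TF\oplus\nu_F=TY|_F$. The action is even on the component of $Y$ containing $F$ exactly when $\nu_F$ has even complex rank.

Projective bundles $\bP(V)$ will always carry psc connection metrics with Fubini--Study fibers. Their fibers have the complex orientation.

\begin{lemma}
\label{lem:cut}
Let $Y$ be a compact spin manifold with an even semifree circle action that is nontrivial on each component. Let $Y$ carry an invariant psc-metric that is a product near the boundary. Suppose that $\p Y$ is a disjoint union of Riemannian products $P_i\times X_i$ with the diagonal action, where $X_i$ has psc and $P_i$ is a free circle manifold of nonnegative scalar curvature. Then
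\[
\sum_i[P_i\times_{S^1}X_i]=\sum_F[\bP(\nu_F)]\quad\text{in }\Pos_*,
\]
where $F$ runs over the fixed components and all spin structures are induced from $Y$.
\end{lemma}

\begin{proof}
First we adjust the metric on a boundary piece $P\times X$. The metrics $g_P+s^2g_X$ have psc for all $s>0$. Choose a connection form $\theta$ on $P$ and a metric $g_B$ on $B=P/S^1$. Let $\xi$ be the Killing field of the action on $X$. For $0\le t\le1$ consider
\[
(1-t)g_P+t(g_B+\theta^2)+s^2g_X(dx-t\theta\xi,\,dx-t\theta\xi).
\]
These are invariant connection metrics on the trivial bundle $P\times X\to P$. For small $s$ they all have psc. At $t=1$ the diagonal orbits are horizontal and have constant length, and the quotient metric is a connection metric on $P\times_{S^1}X$. We attach to $Y$ a psc cylinder realizing this isotopy.

Next we remove the fixed set. Each $F$ has codimension at least $4$. The Gromov--Lawson construction \cite{GL} bends a punctured tubular neighborhood of $F$ into a neck, using only the distance from $F$. It then deforms the metric on a small normal sphere bundle linearly to a connection metric with round fibers. The estimates are local along $F$, and both steps preserve invariance; see \cite{BB} and \cite[Theorem 2 and its proof]{Ha}. We obtain an invariant psc-metric on the complement $Y_0$ of open tubular neighborhoods of the fixed components. It is a product near each new boundary component $S(\nu_F)$. There the orbits have constant length, and the quotient metric is a connection metric on $\bP(\nu_F)$.

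Finally we pass to the quotient, following \cite{BB}. The action on $Y_0$ is free. Let $e=\dim Y_0/S^1$, let $\check g$ be the quotient metric, and let $2\pi\rho$ be the orbit length. With $\Delta=\operatorname{div}\operatorname{grad}$, O'Neill's formula gives $\check\kappa-2\Delta\rho/\rho\ge\kappa_{Y_0}>0$. The metric $\rho^{2/(e-1)}\check g$ has scalar curvature
\[
\rho^{-2/(e-1)}\Bigl(\check\kappa-2\frac{\Delta\rho}{\rho}+\frac{e}{e-1}\,\frac{|d\rho|^2}{\rho^2}\Bigr)>0 .
\]
Since $\rho$ is locally constant near the boundary, this metric is a product there, and it restricts to constant multiples of the connection metrics above. Thus $Y_0/S^1$ is the required psc-bordism.
\end{proof}

\section{The case when the fiber is an odd projective space}
\label{sec:proj}

In this section and the next, $p$ is a fixed odd prime. Put
\[
\Lambda=\bZ_{(p)},\qquad\Omega_*(-)=\Omega_*^\spin(-)\otimes\Lambda=\Omega_*^{SO}(-)\otimes\Lambda,\qquad\cP=\Pos_*\otimes\Lambda .
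\]
We write $\Omega$ for the coefficient ring, and $\cI\subset\Omega$ for the graded ideal on which $\widehat A$ vanishes.

Let $V\to F$ be a complex vector bundle of even rank $m\ge2$ over a closed oriented manifold. Spin structures on $\bP(V)$ correspond to spin structures on $TF\oplus V$. The bordism group of pairs $(F,V)$ with such a structure maps to $\Omega_*^{SO}(BU(m))$, and this map is an isomorphism once $2$ is inverted. So $(F,V)\mapsto[\bP(V)]$ defines an $\Omega$-linear map
\[
\Omega_*(BU(m))\longrightarrow\cP .
\]
In particular, the class of $\bP(V)$ in $\cP$ does not depend on the choice of spin structure. Let $\cS_0\subset\cP$ be the sum of the images of these maps over all even $m$. It is concentrated in even degrees and is finitely generated over $\Lambda$ in each degree. Set
\[
\cS=\cS_0+\Omega\cdot[\bH\bP^2],
\]
where $\bH\bP^2$ has its standard metric. The goal of this section is the following.

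\begin{theorem}
\label{thm:proj}
The map $z\mapsto\bar z$ is an isomorphism from $\cS$ onto $\cI$. Moreover, $\cI\cdot\cP\subset\cS$.
\end{theorem}

\subsection{Geometric relations}
Let $\psi$ be an $\bF_p$-valued linear functional on the part of $\cS_0$ of degree $2d-2$. Assume that $\psi$ vanishes on the decomposables $\Omega_{>0}\cdot\cS_0$. The module $\Omega_*(BU(m))$ is free, and its indecomposables are $H_*(BU(m);\Lambda)$. So there are symmetric polynomials $q_m\in\bF_p[x_1,\dots,x_m]$ of degree $d-m$, one for each even $m$, such that
\[
\psi[\bP(V)]=\langle q_m(x_1,\dots,x_m),[F]\rangle .
\]
Here the $x_l$ are the Chern roots of $V$. These polynomials determine $\psi$. We index their coefficients by tuples of positive integers with sum $d$:
\begin{equation}
\label{eq:coeff}
q_m=\sum_{j_1+\dots+j_m=d}q(j_1,\dots,j_m)\,x_1^{j_1-1}\cdots x_m^{j_m-1}.
\end{equation}
We write $|I|$ for the sum of a tuple $I$, and $1^j$ for a tuple of $j$ ones. We denote by $h_r$ the complete symmetric polynomial of degree $r$.

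\begin{lemma}
\label{lem:relations}
If $d$ is even, then $\psi=0$. In general the following relations hold:
\begin{enumerate}
\item[{\rm(R1)}] $q_2=0$;
\item[{\rm(R2)}] $q_m(x_1+t,\dots,x_m+t)=q_m(x_1,\dots,x_m)$;
\item[{\rm(R3)}] $q(I,J)=q(|I|,J)+q(I,|J|)$ whenever $I$ and $J$ have odd length.
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion is an identity in the cohomology of a product of spaces $BU(r)$. Since $2$ is invertible, the homology of such a product is spanned by manifolds over which the projective bundle in question is spin. It suffices to test the identity on these.

Conjugation is an isometry $\bP(V)\to\bP(\overline V)$. It reverses orientation when $m$ is even. Hence $q_m(-x)=-q_m(x)$, which forces $q_m=0$ if $d$ is even.

For $m=2$, the manifold $\bP(V)$ is the sphere bundle of a real vector bundle of rank $3$. The spin structure extends over the disk bundle. A connection metric with torpedo fibers makes the disk bundle a psc null-bordism. This gives (R1). Relation (R2) follows from $\bP(V\otimes\lambda)=\bP(V)$ for a line bundle $\lambda$.

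For (R3), let $V$ and $W$ have odd ranks $a$ and $b$, and let $X=\bP(V\oplus W)$ be spin. The circle acts on $X$ by scalars on $W$, preserving a psc connection metric. Give $D^2$ a rotation-invariant metric of nonnegative curvature that is a product near the boundary. Then $Y=X\times D^2$ has psc, and the diagonal action on it is semifree.

Let $\gamma_V$ and $\gamma_W$ be the tautological line bundles over $\bP(V)$ and $\bP(W)$. The fixed set of $Y$ is $\bP(V)\sqcup\bP(W)$, with normal bundles
\[
(\gamma_V^*\otimes W)\oplus\bC\qquad\text{and}\qquad\overline{\gamma_W^*\otimes V}\oplus\bC .
\]
Their ranks are even, so Lemma \ref{lem:cut} applies. On the second piece, the conjugation changes the orientation of the base by $(-1)^a$, and that of the projective fiber by $(-1)^a$ as well. These signs cancel. After tensoring with the tautological bundles we obtain
\begin{equation}
\label{eq:degeneration}
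[\bP(V\oplus W)]=[\bP(\gamma_V\oplus W)\to\bP(V)]+[\bP(V\oplus\gamma_W)\to\bP(W)] .
\end{equation}

Let $y=c_1(\gamma_V)$. Integration over the fibers of $\bP(V)$ sends $y^{j-1}$ to $(-1)^{a-1}h_{j-a}(x_1,\dots,x_a)$. Since $a$ is odd, this is the sum of the monomials $x_1^{i_1-1}\cdots x_a^{i_a-1}$ with $i_1+\dots+i_a=j$. The same holds for $W$. Applying $\psi$ to \eqref{eq:degeneration} and comparing coefficients gives (R3).
\end{proof}

\subsection{Solving the relations}
For a symmetric polynomial $u$ in three variables, put
\[
\delta u=\frac{u(x_1,x_2,x_3)-u(x_1,x_2,x_4)}{x_3-x_4}+\frac{u(x_1,x_3,x_4)-u(x_2,x_3,x_4)}{x_1-x_2}.
\]
The operator $\delta$ commutes with simultaneous translation of the variables. If coefficients are indexed as in \eqref{eq:coeff}, then the coefficient of $\delta u$ at $(a,b,c,e)$ is $u(a,b,c+e)+u(a+b,c,e)$.

\begin{lemma}
\label{lem:kernel}
Over $\bF_p$, the kernel of $\delta$ is spanned by $1$ and $u_0=\sum_lx_l^2-\sum_{l<l'}x_lx_{l'}$.
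\end{lemma}

\begin{proof}
Both polynomials lie in the kernel. Let $\delta u=0$, with $u$ homogeneous of degree $r-3\ge1$. For $c\ge2$ we have $u(a,b,c)=-u(r-c,1,c-1)$. So this coefficient depends only on $c$. Call it $\omega(c)$, for $2\le c\le r-2$. By symmetry the numbers $\omega(c)$ determine $u$, and they satisfy
\[
\omega(c)=-\omega(r-c),\qquad\omega(c)=\omega(2)\quad\text{for }2\le c\le r-3 .
\]
If $r=4$, then $\omega(2)=0$. If $r=5$, there is one free parameter. If $r\ge6$, then $\omega(2)=\omega(3)=-\omega(r-3)=-\omega(2)$, so $\omega=0$.
\end{proof}

Let $\tau$ be a function on $\{1,\dots,d-1\}$ with $\tau(j)+\tau(d-j)=0$, and let $C$ be a constant. The formula
\begin{equation}
\label{eq:additive}
q(j_1,\dots,j_m)=\tau(j_1)+\dots+\tau(j_m)+(m-2)C
\end{equation}
makes sense for all $m\ge2$. It satisfies (R1), and it satisfies (R3) for tuples of any lengths. In particular, the polynomial $u=q_3$ that it defines satisfies $q_4=\delta u$.

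To compute $u$, introduce the antisymmetric polynomial $\Phi(x,y)=\sum_j\tau(j)x^{j-1}y^{d-1-j}$. Then
\[
u=\sum_{\rm cyclic}\frac{\Phi(x_1,x_2)-\Phi(x_1,x_3)}{x_2-x_3}+C\,h_{d-3}(x_1,x_2,x_3).
\]
Multiplying by $D=(x_1-x_2)(x_2-x_3)(x_3-x_1)$ gives
\begin{equation}
\label{eq:coboundary}
Du=\Theta(x_1,x_2)+\Theta(x_2,x_3)+\Theta(x_3,x_1),
\end{equation}
where $\Theta(x,y)=-(x-y)^2\Phi(x,y)-C(x^{d-1}y-xy^{d-1})$ is again antisymmetric. These identities hold over any commutative ring.

\begin{lemma}
\label{lem:unique}
Let $d$ be odd. The space of families $(q_m)_{m\ \rm even}$ over $\bF_p$ satisfying {\rm(R1)--(R3)} is zero if $d\le5$. It has dimension at most $1$ if $d\ge7$.
\end{lemma}

\begin{proof}
If $d\le3$, this follows from (R1). If $d=5$, then $q_4$ is a multiple of $x_1+\dots+x_4$, which vanishes by (R2). Assume $d\ge7$.

\emph{Step 1: every solution of {\rm(R1)} and {\rm(R3)} has the form \eqref{eq:additive}.}
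For even $j$ put $t_j=q(j,1^{d-j})$, so that $t_{d-1}=0$. Define $\tau(j)=t_j$ for even $j$ and $\tau(j)=-t_{d-j}$ for odd $j$. Then $\tau(1)=0$. After subtracting the solution \eqref{eq:additive} with this $\tau$ and with $C=0$, we may assume that all $t_j$ vanish.

A tuple of even length and odd sum has an odd number $r$ of even entries. The function $r-1$ has the form \eqref{eq:additive}, with $\tau(j)=(-1)^j/2$ and $C=1/2$, and all its $t_j$ vanish. After subtracting a multiple of it, we may also assume that $q(2,2,2,d-6)=0$. We claim that now $q=0$.

Relation (R3) with $J=1^j$ and $j$ odd gives $q(I,1^j)=q(I,j)$. So the value of $q$ depends only on the even entries, and it is zero when $r=1$. Next, (R3) with $J=(e-2,1,1)$ and $e\ge4$ even gives $q(I,e-2,1,1)=q(I,e)$. So the value depends only on $r$, and it is zero when $r=3$. Finally, (R3) with $J=(2,2,1)$ gives $q(I,2,2,1)=q(I,5)$, which lowers $r$ by $2$. The claim follows by induction.

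\emph{Step 2: the polynomial $u=q_3$ defined by \eqref{eq:additive} is translation invariant.}
We have $\delta u=q_4$. By (R2) and Lemma \ref{lem:kernel}, there are constants $c_0,c_1$ with
\[
u(x+t)-u(x)=c_0t^{d-3}+c_1t^{d-5}u_0(x).
\]
Substitute $(x+t,-t)$ for $(x,t)$. The left side changes sign. The right side is unchanged, because $u_0$ is translation invariant and the exponents are even. So both sides vanish.

\emph{Step 3: Lazard's lemma.}
The polynomial $Du$ is alternating, translation invariant and homogeneous of degree $d$. It is determined by $c(a,b)=(Du)(0,a,a+b)$. By \eqref{eq:coboundary}, the alternating sum of its values on the four triples taken from $(0,a,a+b,a+b+e)$ is zero. This reads
\[
c(b,e)-c(a+b,e)+c(a,b+e)-c(a,b)=0 .
\]
Since $d$ is odd, we also have
\[
c(b,a)=(Du)(-a-b,-a,0)=-(Du)(a+b,a,0)=c(a,b).
\]
Lazard's lemma \cite{La} says that over a field the symmetric polynomial $2$-cocycles that are homogeneous of a given degree $d\ge2$ form a one-dimensional space. Hence $u$, and with it $q_4$, lies in a fixed space of dimension at most $1$. By (R3) with $I$ of length $3$, the polynomial $q_4$ determines all the $q_m$.
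\end{proof}

\subsection{Generators}
Put $\mu_d=p$ if $d$ is a power of $p$, and $\mu_d=1$ otherwise. We use the following standard facts \cite{Stong}. The ring $\Omega$ is polynomial over $\Lambda$, with one generator in each degree $4i>0$. The Milnor number $s_i$ vanishes on decomposables and takes values in $\mu_{2i+1}\Lambda$. A class is a polynomial generator exactly when $s_i/\mu_{2i+1}$ is a unit on it.

\begin{lemma}
\label{lem:generators}
For each $i\ge3$ there is a class $z_i\in\cS_0$ of degree $4i$ such that $\bar z_i$ is a polynomial generator of $\Omega$.
\end{lemma}

\begin{proof}
Let $d=2i+1$, let $V$ have even rank, and put $y=c_1(\gamma_V)$. The number $s_i(\bP(V))$ is obtained by integrating $\sum_l(y-x_l)^{d-1}$. The fiber integral of the term $l=1$ is
\[
-\sum_{l\ge2}\frac{(x_l-x_1)^{d-2}}{\prod_{l'\ne1,l}(x_l-x_{l'})}=\sum_j(-1)^j\binom{d-2}{j-1}x_1^{j-1}\,h_{d-j-m+1}(x_2,\dots,x_m).
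\]
So $s_i$ is given by the integral polynomials \eqref{eq:additive} with $\tau(j)=(-1)^j\binom{d-2}{j-1}$ and $C=0$.

In this case $\Phi=(x-y)^{d-2}$ and $\Theta=-(x-y)^d$. Thus $Du$ is translation invariant, and $(Du)(0,a,a+b)=a^d+b^d-(a+b)^d$. The coefficients of this last polynomial generate the ideal $\mu_d\Lambda$. Since $D$ is nonzero modulo $p$, it follows that $u=\mu_du'$, where $u'$ is integral and nonzero modulo $p$. The degree of $u'$ is $d-3\ge4$. By Lemma \ref{lem:kernel}, $q_4/\mu_d=\delta u'$ is nonzero modulo $p$. So $s_i/\mu_d$ is a unit on some element in the image of $\Omega_*(BU(4))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
By Lemmas \ref{lem:relations} and \ref{lem:unique}, the vector space $(\cS_0/\Omega_{>0}\cS_0)\otimes\bF_p$ has dimension at most $1$ in the degrees $4i\ge12$, and it is zero in all other degrees. The functional $s_i/\mu_{2i+1}$ shows that $z_i$ is nonzero in it. By Nakayama's lemma and induction on the degree, the $z_i$ generate $\cS_0$ over $\Omega$.

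Put $z_2=[\bH\bP^2]$. Since $s_1(K3)=-48$ and $s_2(\bH\bP^2)=-10$, we have
\[
\Omega=\Lambda\bigl[[K3],\bar z_2,\bar z_3,\dots\bigr].
\]
Now $\widehat A(K3)=2$ and $\widehat A(\bar z_i)=0$, so $\cI=(\bar z_2,\bar z_3,\dots)$. The $\Omega$-linear relations among these polynomial generators are generated by the Koszul relations $\bar z_i\cdot\bar z_j=\bar z_j\cdot\bar z_i$. By \eqref{eq:swap} we already have $\bar z_i\cdot z_j=\bar z_j\cdot z_i$ in $\cP$. Therefore $\cS\to\cI$ is bijective. Finally, $\bar z_i\cdot z=\bar z\cdot z_i\in\cS$ for every $z\in\cP$.
\end{proof}

\section{Arbitrary fibers}
\label{sec:general}

\subsection{Circle bundles}
For $x\in\Omega_*(BH)$, let $\widehat A(x)$ be the $\widehat A$-genus of the underlying class in $\Omega$. We first choose a convenient basis of $\Omega_*(BS^1)$. For $a\ge1$ define a complex vector bundle
\[
U_a=\begin{cases}\bC^{a+1}\to\mathrm{pt},&a\text{ odd},\\ \cO(2)\oplus\bC^{a-1}\to S^2,&a\text{ even}.\end{cases}
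\]
Its rank is even, its disk bundle $D(U_a)$ is spin, and the scalar action on $D(U_a)$ is even. The manifold $\bP(U_a)$ is simply connected and spin, and it has psc.

Let $\xi_a\in\Omega_{2a}(BS^1)$ be the class of the circle bundle $S(U_a)\to\bP(U_a)$, and let $\xi_0$ be the class of a point. The Chern number $c_1^a$ of $\xi_a$ is $\pm1$ or $\pm2$. So the $\xi_a$ form an $\Omega$-basis. We have $\widehat A(\xi_a)=0$ for $a\ge1$.

We need the following theorem. A \emph{generalized Bott manifold} is an iterated projectivization of sums of complex line bundles, starting from a point. Its standard torus action is induced at each stage by an action on those line bundles.

\begin{theorem}[{Wiemeler \cite[Theorem 1.1]{Wi}}]
\label{thm:wiemeler}
After inverting $2$, the bordism group of spin manifolds with effective circle actions, not assumed to be even, is generated over $\Omega_*^\spin[\frac12]$ by semifree circle manifolds and by generalized Bott manifolds with actions restricted from the standard torus.
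\end{theorem}

\begin{proposition}
\label{prop:circle}
Let $X$ be a closed connected spin manifold with an even circle action and an invariant psc-metric. If $x\in\Omega_*(BS^1)$ and $\widehat A(x)=0$, then $\phi_X(x)\in\cS$.
\end{proposition}

\begin{proof}
If the action is trivial, then $\phi_X(x)\in\cI\cdot[X]\subset\cS$ by Theorem \ref{thm:proj}. Otherwise let $X'$ denote $X$ with the induced effective action. Composing a classifying map with a power map of $BS^1$ does not change $\widehat A$. So we may assume that $X=X'$ if $X'$ is even, and that $X$ is the pullback of $X'$ along $t\mapsto t^2$ if $X'$ is odd.

We have $x\in\cI\xi_0+\sum_{a\ge1}\Omega\xi_a$, and $\phi_X(\cI\xi_0)=\cI\cdot[X]\subset\cS$. It therefore suffices to treat $x=\xi_a$ with $a\ge1$.

By Theorem \ref{thm:wiemeler}, there is an equivariant spin bordism $Z$ from $2^j$ copies of $X'$ to $A_1\sqcup A_2$, for some $j$. Here $A_1$ is semifree, and each component of $A_2$ is the projectivization of an equivariant complex vector bundle of rank at least $2$. That rank is even, since the fibers of a spin total space are spin. We discard the components of $Z$ that contain no copy of $X'$. Then all components of $Z$ have the same parity as $X'$.

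Suppose $X'$ is odd. Then the diagonal action on $A_1\times D^2$ is even and semifree. Remove a tubular neighborhood of its fixed set and divide by the diagonal circle. The result is a spin bordism from $A_1$ to a union of projective bundles of even rank. It is equivariant for the action on the factor $A_1$, and that action is linear on the normal bundles. So in the odd case we may take $A_1=\emptyset$. We then pull all actions back along $t\mapsto t^2$.

In both cases we now have a spin bordism $Z$ with an even action, from $2^jX$ to $A_1\sqcup A_2$, with $A_1$ semifree. Form
\[
Y=\bigl(S(U_a)\times Z\bigr)\cup_{S(U_a)\times A_1}\bigl(D(U_a)\times A_1\bigr).
\]
The diagonal action on $Y$ is even and semifree.

Choose an invariant metric on $Z$ that is a product near the boundary. We take it to restrict to the given metric on each copy of $X$ and to a psc connection metric on $A_2$. The fibers of $D(U_a)$ have real dimension at least $4$. So $D(U_a)$ has an invariant psc connection metric with torpedo fibers, which is a product near the boundary. If we scale this metric down far enough, the product metrics on the two pieces of $Y$ have psc, and they fit together.

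Lemma \ref{lem:cut} now gives
\[
2^j\,[S(U_a)\times_{S^1}X]=\pm[S(U_a)\times_{S^1}A_2]\pm\sum_F[\bP(\nu_F)].
\]
The left side is $\pm2^j\phi_X(\xi_a)$. Indeed, the base $\bP(U_a)$ is simply connected, so the spin structure on the total space is determined by its restriction to a fiber. By Lemma \ref{lem:iterate}, the first term on the right is a sum of classes of projective bundles of even rank. So the right side lies in $\cS_0$. Since $2$ is invertible, $\phi_X(\xi_a)\in\cS_0$.
\end{proof}

\subsection{Compact connected structure groups}

\begin{proof}[Proof of Theorem \ref{thm:bordism}]
Let $x=[B\to BG]$, and let $T=(S^1)^r$ be a maximal torus of $G$. Since $H_*(G;\bZ)$ has no $p$-torsion, $H_*(BG;\Lambda)$ is free and concentrated in even degrees, and $H_*(BT;\Lambda)$ maps onto it \cite{Bo}. The Atiyah--Hirzebruch spectral sequences for $\Omega_*(BT)$ and $\Omega_*(BG)$ collapse for degree reasons. Hence $x$ comes from $\Omega_*(BT)$.

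The module $\Omega_*(BT)$ is free on the products $\xi_{a_1}\times\dots\times\xi_{a_r}$. All of them except the point class have vanishing $\widehat A$-genus. As $\widehat A(x)=0$, the coefficient of the point class lies in $\cI$. Its contribution to $\phi_L(x)$ lies in $\cI\cdot[L]\subset\cS$.

Consider any other basis element, say one with $a_1\ge1$. Let $X$ be the $L$-bundle over the product of the remaining factors, with a psc connection metric. It is connected and spin. Since $T$ is abelian, the first circle acts on $X$ through the fibers, and this action is even and isometric. By Lemma \ref{lem:iterate} and Proposition \ref{prop:circle},
\[
\phi_L(\xi_{a_1}\times\dots\times\xi_{a_r})=\phi_X(\xi_{a_1})\in\cS .
\]

Thus $\phi_L(x)\in\cS$. Its image in $\Omega$ is $[E]=0$. By Theorem \ref{thm:proj}, $\phi_L(x)=0$ in $\Pos_*\otimes\bZ_{(p)}$, which is the assertion.
\end{proof}

\section{Existence theorems}
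\label{sec:existence}

\subsection{Existence for an arbitrary link bundle}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\cK$ is finitely generated, and hence so is $\phi_L(\cK)$. By Theorem \ref{thm:bordism}, $\phi_L(\cK)\otimes\bZ_{(p)}=0$ for every odd prime $p$ that is not a torsion prime of $G$. So $\phi_L(\cK)$ is finite. Let $k$ be its exponent. The odd torsion primes of simply connected simple groups are $3$ for $F_4$, $E_6$ and $E_7$, and $3$ and $5$ for $E_8$; the other types have none \cite{Bo}. This gives the assertions about the prime factors of $k$.

Since $\phi_L$ vanishes on $k\cK$, part (b) follows from Proposition \ref{prop:criterion}.

For (a), let $V$ be the trace of the $0$-surgeries that turn $k$ copies of $\beta M$ into $\#_k\beta M$. The $G$-bundle extends over $V$. Let $V_L$ be the associated $L$-bundle. The resolution of $\#_kM_\Sigma$ is the union of $V_L$ and $k$ copies of $M$. Equivalently, the copies of $M$ are joined by pieces $D^1\times D^{n-\ell-1}\times L$. Since $L$ is connected, this resolution is simply connected by van Kampen's theorem.

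The manifold $V_L$ has a psc connection metric that is a product near its boundary. By the gluing formula, the cylindrical index of the resolution is $k\alpha_\cyl(M)=0$. The singular stratum is simply connected and represents $k[\beta M\to BG]\in k\cK$. So (b) applies to $\#_kM_\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
As we just saw, both invariants of $\#_jM_\Sigma$ are $j$ times those of $M_\Sigma$. This proves necessity. If they have finite order, they are killed by $2$, and Theorem \ref{thm:main} applies to $\#_2M_\Sigma$.
\end{proof}

\begin{remark}
\label{rem:rank}
Let $G$ be nontrivial and let $n-\ell-1=4j$. Write $\mathsf p$ for the partition function. Since $H_{4i}(BG;\bQ)\ne0$ for all $i\ge0$, the rank of $\Omega^\spin_{4j}(BG)$ is at least $\sum_{i\le j}\mathsf p(i)$. The two conditions defining $\cK$ lower the rank by at most $1+\mathsf p(j+\lceil\ell/4\rceil)$. As $\mathsf p(j+1)/\mathsf p(j)\to1$, the rank of $\cK$ tends to infinity with $j$.
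\end{remark}

\subsection{Existence when the class of the link bundle is a product}
To prove Theorem \ref{thm:integral} we must work at the prime $2$. In the next lemma all spectra are localized at $2$.

We use the Anderson--Brown--Peterson splitting \cite{ABP},
\begin{equation}
\label{eq:ABP}
\MSpin\simeq\bigvee_Jko\langle n_J\rangle\vee\bigvee_\iota\Sigma^{d_\iota}H\bF_2 .
\end{equation}
Here $J$ runs over the partitions with no part equal to $1$, and $n_J\equiv0$ or $2\pmod 8$. The spectrum $ko\langle n_J\rangle$ has the homotopy groups of $KO$ in degrees $\ge n_J$ and no others. The $J$-component of a bordism class is its $KO$-Pontryagin number $\pi^J$.

The total $KO$-Pontryagin class is multiplicative. So the numbers $\pi^J$, taken over all partitions $J$, are the coefficients of monomial symmetric functions in a ring homomorphism
\[
\Pi\co\Omega_*^\spin\longrightarrow KO_*\otimes\mathrm{Sym},
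\]
where $\mathrm{Sym}$ is the ring of symmetric functions, a polynomial ring over $\bZ$.

\begin{lemma}
\label{lem:smash}
If $y,y'\in\Omega_*^\spin$ are homogeneous and $yy'=0$, then $y\wedge y'=0$ in $\pi_*(\MSpin\wedge\MSpin)$.
\end{lemma}

\begin{proof}
Write $y=y_K+y_H$ and $y'=y'_K+y'_H$ according to the two parts of \eqref{eq:ABP}. The ring $H_*(\MSpin;\bF_2)$ embeds in the polynomial ring $H_*(MO;\bF_2)$. So one of the two classes has zero mod $2$ Hurewicz image. If it is $y'$, then $y'_H=0$ and $y_H\wedge y'=0$. The other case is symmetric. Either way,
\[
y\wedge y'=y_K\wedge y'_K .
\]

We may assume that both degrees are $0$, $1$, $2$ or $4$ modulo $8$, since otherwise $y_K$ or $y'_K$ is zero. Note that $\Pi(y)\Pi(y')=0$, and that $\Pi(y)=0$ implies $y_K=0$. Up to symmetry there are five cases for the degrees $(|y|,|y'|)$ modulo $8$.

\emph{Degrees $(0,0)$, $(0,4)$, $(4,4)$ or $(1,1)$.} The product of the generators of the two $KO$-groups is nonzero. Since $\mathrm{Sym}$ and $\mathrm{Sym}/2$ are domains, $\Pi(y)=0$ or $\Pi(y')=0$.

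\emph{Degrees $(0,1)$ or $(0,2)$.} Either $\Pi(y')=0$, or $\Pi(y)$ is divisible by $2$. In the second case $y_K$ is divisible by $2$, while $2y'_K=0$.

\emph{Degrees $(1,2)$ or $(1,4)$.} Here $y_K$ is divisible by $\eta$, while $\eta y'_K=0$.

\emph{Degrees $(2,2)$.} Say $y'$ has zero mod $2$ Hurewicz image. The bottom class of $ko\langle8i+2\rangle$ has nonzero Hurewicz image, so $y'$ has no component on such a class. Hence $y'_K$ is divisible by $\eta$, while $\eta y_K=0$.

\emph{Degrees $(2,4)$.} It suffices to show that $b\wedge g=0$ for $b\in\pi_{8j+2}ko\langle n_J\rangle$ and a generator $g\in\pi_{8i+4}ko\langle n_{J'}\rangle$. We have $n_{J'}\le8i+2$, and the Toda bracket $\langle\eta^2,\eta,2\rangle$ contains a generator of $\pi_4ko$. So we may take $g$ to factor as
\[
S^{8i+4}\xrightarrow{\ \Sigma^{8i+2}\tilde2\ }\Sigma^{8i+2}C\eta\longrightarrow ko\langle n_{J'}\rangle ,
\]
where $C\eta=S^0\cup_\eta e^2$ and $\tilde2\in\pi_2C\eta$ has degree $2$ on the top cell. Consider the exact sequence
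\[
0\to\pi_{8j+4}ko\langle n_J\rangle\to\pi_{8j+4}\bigl(ko\langle n_J\rangle\wedge C\eta\bigr)\to\pi_{8j+2}ko\langle n_J\rangle .
\]
The element $b\wedge\tilde2$ maps to $2b=0$, so it lies in the torsion-free group on the left. It is killed by $2$, so it vanishes. Hence $b\wedge g=0$.
\end{proof}

We also need Stolz's splitting theorem \cite{St2}; see also \cite{KS}. Let $H=PSp(3)$, acting on $\bH\bP^2$. The theorem says that, at the prime $2$, the transfer for $\bH\bP^2$-bundles lifts to a split surjection of spectra from $\MSpin\wedge\Sigma^8BH_+$ onto the homotopy fiber of the orientation $\MSpin\to ko$. By \eqref{eq:ABP}, that fiber is a wedge summand of $\MSpin$. Hence there is a $2$-local map of spectra
\[
\sigma\co\MSpin\longrightarrow\MSpin\wedge\Sigma^8BH_+
\]
such that the $\bH\bP^2$-bundle associated to $\sigma_*y$ represents $y$ whenever $\alpha(y)=0$.

\begin{proposition}
\label{prop:zero}
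Let $y\in\Omega_*^\spin$ and $z\in\Pos_*$ be homogeneous. If $\alpha(y)=0$ and $y\bar z=0$, then $y\cdot z=0$ in $\Pos_*$.
\end{proposition}

\begin{proof}
By \cite{St1}, $y=\bar w$ for some $w\in\Pos_*$, and $y\cdot z=\pm\bar z\cdot w$ by \eqref{eq:swap}. The ring $\Omega_*^\spin\otimes\bQ$ is a domain, and all torsion in $\Omega_*^\spin$ is $2$-primary. So $y$ or $\bar z$ is killed by a power of $2$, and the same is then true of $y\cdot z$. We may therefore localize at $2$.

Now we can take $w=\phi_{\bH\bP^2}(\sigma_*y)$. This gives
\[
y\cdot z=\pm\phi_{\bH\bP^2}(\bar z\cdot\sigma_*y).
\]
The class $\bar z\cdot\sigma_*y$ is the image of $\bar z\wedge y$ under $1\wedge\sigma$ followed by the multiplication of $\MSpin$. It vanishes by Lemma \ref{lem:smash}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
By Proposition \ref{prop:criterion}, it suffices to show that $\phi_L[\beta M\to BG]=0$. Under (i), we fill in each fiber with the given psc-manifold, as in \cite{BPR1}. Under (ii$'$), put $z=\phi_L(x)$. Then $\phi_L[\beta M\to BG]=y\cdot z$, and $y\bar z=[\p M]=0$. So Proposition \ref{prop:zero} applies.

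Finally, let the bundle be trivial. If $\alpha(\beta M)=0$, then (ii$'$) holds with $y=[\beta M]$ and $x$ the class of a point. If $\alpha(\beta M)\ne0$, there is no well-adapted psc-metric.
\end{proof}

\section{The remaining primes}
\label{sec:open}

By Proposition \ref{prop:criterion}, the only obstruction left beyond the two $\alpha$-invariants lies in the group $\phi_L(\cK)$. We have shown that this group is finite, but not that it is zero. The prime $2$ is inverted both in Theorem \ref{thm:wiemeler} and throughout Section \ref{sec:proj}. The primes $3$ and $5$ are lost only in the reduction to a maximal torus of an exceptional group.

A nonzero element of $\phi_L(\cK)$ would give a simply connected spin manifold with a psc-metric on its boundary that does not extend to the interior, although the cylindrical index vanishes. This would be a nonzero element in the kernel of the index map on Stolz's $R$-group for the trivial fundamental group \cite{St3}. We know of no such element, and we expect that $k=1$ in all cases.

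\begin{thebibliography}{99}

\bibitem{ABP} D.~W. Anderson, E.~H. Brown, Jr., and F.~P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. (2) \textbf{86} (1967), 271--298.

\bibitem{BB} L.~B\'erard-Bergery, \emph{Scalar curvature and isometry group}, Spectra of Riemannian Manifolds, Kaigai Publications, Tokyo, 1983, pp.~9--28.

\bibitem{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{Bo} A.~Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. (2) \textbf{13} (1961), 216--240.

\bibitem{Bot} B.~Botvinnik, \emph{Manifolds with singularities accepting a metric of positive scalar curvature}, Geom. Topol. \textbf{5} (2001), 683--718.

\bibitem{BPR1} B.~Botvinnik, P.~Piazza, and J.~Rosenberg, \emph{Positive scalar curvature on simply connected spin pseudomanifolds}, arXiv:1908.04420.

\bibitem{BPR2} B.~Botvinnik, P.~Piazza, and J.~Rosenberg, \emph{Positive scalar curvature on spin pseudomanifolds: the fundamental group and secondary invariants}, SIGMA \textbf{17} (2021), Paper No.~062.

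\bibitem{BR} B.~Botvinnik and J.~Rosenberg, \emph{Positive scalar curvature on manifolds with fibered singularities}, arXiv:1808.06007.

\bibitem{Bu} U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem{Fu} S.~F\"uhring, \emph{A smooth variation of Baas--Sullivan theory and positive scalar curvature}, Math. Z. \textbf{274} (2013), 1029--1046.

\bibitem{GL} M.~Gromov and H.~B. Lawson, Jr., \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. (2) \textbf{111} (1980), 423--434.

\bibitem{Ha} B.~Hanke, \emph{Positive scalar curvature with symmetry}, J. Reine Angew. Math. \textbf{614} (2008), 73--115.

\bibitem{KS} M.~Kreck and S.~Stolz, \emph{$\mathbf{HP}^2$-bundles and elliptic homology}, Acta Math. \textbf{171} (1993), 231--261.

\bibitem{La} M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.

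\bibitem{Oc} S.~Ochanine, \emph{Sur les genres multiplicatifs d\'efinis par des int\'egrales elliptiques}, Topology \textbf{26} (1987), 143--151.

\bibitem{St1} S.~Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann. of Math. (2) \textbf{136} (1992), 511--540.

\bibitem{St2} S.~Stolz, \emph{Splitting certain $M\mathrm{Spin}$-module spectra}, Topology \textbf{33} (1994), 159--180.

\bibitem{St3} S.~Stolz, \emph{Positive scalar curvature metrics---existence and classification questions}, Proceedings of the International Congress of Mathematicians (Z\"urich, 1994), Birkh\"auser, Basel, 1995, pp.~625--636.

\bibitem{Stong} R.~E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, Princeton, 1968.

\bibitem{Wi} M.~Wiemeler, \emph{$S^1$-equivariant bordism, invariant metrics of positive scalar curvature, and rigidity of elliptic genera}, J. Topol. Anal. \textbf{12} (2020), 1103--1156; arXiv:1506.04073.

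\end{thebibliography}

\end{document}
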